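# Convergent Restricted Boltzmann Machine Representations of the Shastry-Sutherland Magnetization Plateaus

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the number of hidden units that a shallow complex restricted Boltzmann machine (RBM) needs on the $m=1/3$ and $m=1/2$ plateaus of the Shastry-Sutherland model. The results hold for sufficiently small $x=J/J'$ and arbitrarily large numbers of spins $N$. An explicit RBM with hidden density $\alpha=(1-m)/2$ in a rotated basis has energy error $O(x^3)$ per spin, and no smaller density achieves this as $x\to0$. In the $\sigma^z$ basis, $\alpha=1$ suffices. We then prove convergence to the exact many-body state. Error $1/\mathrm{poly}(N)$ in Hilbert space norm is reached with $N^{1+O(1/\log(1/x))}$ hidden units in the rotated basis. Quasi-polynomially many suffice in every product basis, despite the nodes and signs of the wave function.

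## 1 Introduction

RBMs are the simplest widely used neural network quantum states (NQSs) [1]. Mezera, Menšíková, Baláž and Žonda [2] found numerically that a complex RBM with $\alpha=2$ describes several regimes of the Shastry-Sutherland model (SSM) [3]. This includes its main magnetization plateaus on up to 64 spins. Transformer NQSs have since given much more accurate zero-field results [4], and tensor networks describe the plateaus in detail [5]. These computations do not bound the network size needed as the lattice grows.

General theory does not supply such a bound either.

- Dimer products are exact RBM states [6], and RBMs reproduce low orders of perturbation theory [7]. Under standard complexity assumptions, however, some gapped ground states have no efficient RBM representation [8].
- Yang et al. [9] obtain quasi-polynomial feedforward and recurrent networks for the modulus $|\psi|$. They assume that conditional correlations decay, and they set the phase aside.
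- Paul et al. [10] obtain polynomial RBMs under an assumption on the Walsh expansion of $\log\psi$.
- Power laws with an exponent logarithmic in the coupling appear in a perturbative analysis of lazy training [11].

The plateau states of the SSM are frustrated, break lattice symmetries, and vanish on most $\sigma^z$ configurations. We treat them with no assumption on the wave function. The first part of the results determines the smallest hidden density that resolves the plateaus and improves on $\alpha=2$. The second part proves convergence of both modulus and phase, with rates.

The price is weak coupling. We do not compute the admissible range of $x$, and we do not claim that it includes the value $0.45$ simulated in Ref. [2].

## 2 Shastry-Sutherland model

Set $J'=1$. The dimers form a square lattice $\Lambda=(\mathbb Z/L\mathbb Z)^2$, with $L$ a multiple of 6 and $N=2L^2$. The *ends* of dimer $b=(i,j)$ are $b^\pm=b\pm e_1$ for even $i+j$, and $b^\pm=b\pm e_2$ for odd $i+j$. We call $\{b^-,b,b^+\}$ the *triple* of $b$. With $\mathbf T_b=\mathbf S_{b,1}+\mathbf S_{b,2}$, the Hamiltonian is $H=H_0+xV$, where

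$$H_0=\sum_b(\mathbf S_{b,1}\cdot\mathbf S_{b,2}-hT_b^z),\qquad V=\sum_b(\mathbf S_{b,1}\cdot\mathbf T_{b^-}+\mathbf S_{b,2}\cdot\mathbf T_{b^+}).$$

The ground-state energy is $E_0$, and the magnetization is $\mathcal M=(2/N)\sum_b\langle T_b^z\rangle$. Distances, adjacency and connectedness refer to the maximum norm.

The dimer basis consists of the singlet $s$ and the triplets $t_+,t_0,t_-$. We split $V=V_0+V_++V_-$, with $V_0=\frac12\sum_b\mathbf T_b\cdot(\mathbf T_{b^-}+\mathbf T_{b^+})$, $V_+=V_-^\dagger=\sum_bv_b$, and

$$v_b=\tfrac12(1-|s\rangle\langle s|)_b\,(\mathbf S_{b,1}-\mathbf S_{b,2})\cdot(\mathbf T_{b^-}-\mathbf T_{b^+}).$$

The operator $v_b$ turns a singlet into a triplet, so $[H_0,V_\pm]=\pm V_\pm$.

### 2.1 Basic properties of the ground state

Fix $0<\kappa<1/10$ and consider the field windows

$$I_{1/3}=[1-(1-\kappa)x^2,\ 1+(\tfrac12-\kappa)x^2],\qquad I_{1/2}=[1+(\tfrac12+\kappa)x^2,\ 1+(2-\kappa)x].$$

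Up to the margin $\kappa$, these are the plateaus of leading-order perturbation theory [12]. Throughout, $h\in I_m$, $x\le x_0(\kappa)$ and $L\ge L_0(\kappa)$. Positive constants $c,C,\theta$ depend only on $\kappa$.

A *pattern* $p$ places $t_+$ on some dimers and $s$ on the rest, and $\Omega_p$ is the corresponding product state.

- **The 1/3 plateau** has $q=6$ patterns, with triplets on the stripes $i\pm j\equiv\text{const}\pmod 3$.
- **The 1/2 plateau** has $q=2$ patterns, the checkerboards.

The lattice symmetries permute the patterns of each plateau transitively. They include translations by $(1,\pm1)$, the reflection $i\mapsto-i$, and the rotation $(i,j)\mapsto(1-j,i)$.

**Lemma 1.** *Let $U=\exp[x(V_+-V_-)]$ and $E_*=\langle\Omega_p|H_0|\Omega_p\rangle-x^2\|V_+\Omega_p\|^2$. There is a decomposition, covariant under lattice symmetries,*

$$UHU^\dagger=E_*+\sum_bg_b+\sum_{X\text{ connected}}W_X,$$

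*with $W_X$ acting on $X$, and with the following properties for some constants $c_0,R>0$.*

1. *The operator $g_b$ acts on the triple of $b$ and is diagonal in the dimer basis. Its eigenvalues are $0$ or at least $c_0x^2$, and it vanishes on the patterns.*
2. *If $g_b=0$ for all $b$ within distance $R$ of $a$, the configuration agrees with a pattern on the $5\times5$ square around $a$.*
3. *In every state, $|\langle W_X\rangle|\le\delta^{|X|}\langle c_0x^2+\sum_{b\in X}g_b\rangle$, where $\delta=Cx^{1/10}$.*
4. *$UHU^\dagger\ge E_*+\frac12\sum_bg_b-Cx^3N$.*

The proof is in Appendix A.

## 3 Methods

### 3.1 Neural network quantum states

Choose an orthonormal basis $\sigma_i=\pm1$ for each spin. An RBM with $M=\alpha N$ hidden units is

$$\psi(\sigma)=e^{\ell_0(\sigma)}\prod_{j=1}^M2\cosh\ell_j(\sigma),$$

where the $\ell_j$ are complex affine functions. We use four known facts. Limits are harmless in them, because at finite $N$ finite weights approximate the limit arbitrarily well.

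- **(R1)** An affine function $\ell$ needs one unit, since $\cosh(\mathrm i\pi/2+t\ell)/(\mathrm it)\to\ell$ as $t\to0$.
- **(R2)** A Jastrow state, the exponential of a quadratic polynomial, needs at most $N$ units [13]. Indeed, $2e^{-t}\cosh(t\sigma_i+\ell)\to e^{\sigma_i\ell}$ as $t\to\infty$.
- **(R3)** Any function of $k$ spins needs at most $2^k$ units [10]. Perturb away its zeros and expand its logarithm in monomials $\chi$. Each $\chi$ is the exponential of an affine function, so $e^{t\chi}=\cosh t+\chi\sinh t$ costs one unit.
- **(R4)** An RBM is a sum of $2^M$ product vectors. Its Schmidt rank across any cut is therefore at most $2^M$.

***The $xy$ basis.*** Local rotations are a known way to simplify NQSs [10,14]. We use the bras $(\langle\uparrow|+\sigma_1\langle\downarrow|)/\sqrt2$ and $(\langle\uparrow|+\mathrm i\sigma_2\langle\downarrow|)/\sqrt2$ on the two spins of each dimer. Apart from a common factor $1/2$, the dimer amplitudes become

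$$t_+=1,\qquad s=\frac{\mathrm i\sigma_2-\sigma_1}{\sqrt2},\qquad t_0=\frac{\sigma_1+\mathrm i\sigma_2}{\sqrt2},\qquad t_-=\mathrm i\sigma_1\sigma_2.\tag{1}$$

All four have modulus one, and $s$ and $t_0$ are linear in the spins.

### 3.2 Cluster expansions

We use the Kotecký-Preiss theorem [15] in the following form. Polymers are connected sets $X$ in a graph of bounded degree, with at most $C^{|X|}$ decorations each. Overlapping or adjacent polymers exclude each other. Suppose their complex weights are bounded by $\lambda^{|X|}$, with $\lambda$ small. Then the partition function is nonzero, and its logarithm is an absolutely convergent sum over clusters. Clusters of total size at least $r$ containing a given point contribute at most $(C\lambda)^r$ in absolute value.

Below, $\lambda$ denotes a bound of the form $Cx^\theta$. Its constants may change from line to line, a bounded number of times.

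Call $O=\sum_{X\subset\Lambda}O_X$ **dilute** if $O_\emptyset=1$, each $O_X$ acts on $X$, and

$$\|O_X\|\le\lambda^{|X|},\qquad O_{X\cup Y}=O_XO_Y\quad\text{when }\operatorname{dist}(X,Y)>1.$$

Dilute operators have three properties.

- **(D1)** Adjoints and products of dilute operators are dilute. For a product, set $(OO')_Z=\sum_{X\cup Y=Z}O_XO'_Y$, which has norm at most $(3\lambda)^{|Z|}$.
- **(D2)** If $A_X$ acts on a connected set $X$ and $\|A_X\|\le\lambda^{|X|}$, then $\exp\sum_XA_X$ is dilute (Appendix B). In particular, $U$ is dilute.
- **(D3)** Let $\phi$ and $\Omega$ be products of unit dimer vectors with $|\langle\phi_a|\Omega_a\rangle|\ge1/2$. The cluster expansion gives
$$\langle\phi|O|\Omega\rangle=\langle\phi|\Omega\rangle\exp\sum_{X\text{ connected}}u_X,\qquad|u_X|\le\lambda^{|X|},\tag{2}$$
where $u_X$ depends only on the vectors and operators inside $X$.

**Proposition 2.** *The lowest $q$ levels of $H$ lie within $\lambda^L$ of each other and are separated from the rest by a gap $cx^2$. Their eigenspace has a basis of unit vectors $\Phi_p$ with $\sum_bT_b^z\Phi_p=(mN/2)\Phi_p$. Their mutual overlaps are at most $\lambda^L$, and*

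$$\Big\|\Phi_p-\frac{O_p\Omega_p}{\|O_p\Omega_p\|}\Big\|\le\lambda^L\qquad\text{with }O_p\text{ dilute}.\tag{3}$$

Appendix C proves this by quantum Pirogov-Sinai theory [16,17]. The stability of the crystals is the expected outcome of that theory. Our network constructions need the additional information in Eq. (3).

Proposition 2 with margin $\kappa/2$ shows that $E_0$ has slope $-mN/2$ on $[h-\kappa x^2/2,\,h+\kappa x^2/2]$. The variational principle at the two endpoints then gives, for any state of energy $E$,

$$|\mathcal M-m|\le\frac{4(E-E_0)}{\kappa x^2N}.\tag{4}$$

An energy error $o(x^2)$ per spin thus resolves the plateau throughout its window.

## 4 Results

### 4.1 Networks of fixed hidden density

**Theorem 3.**

*(a) There are RBMs with energy at most $E_0+Cx^3N$, one with $\alpha=(1-m)/2$ in the $xy$ basis and one with $\alpha=1$ in the $\sigma^z$ basis. These states, and all states of lower energy, satisfy $|\mathcal M-m|\le Cx$.*

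*(b) Fix $\alpha<(1-m)/2$. There is $\vartheta>0$ such that, for all sufficiently small $x$ and large $L$, every RBM of density $\alpha$ in every product basis has energy at least $E_0+\vartheta x^2N$.*

*Proof of (a).* Write $\Omega=\Omega_p$. A *link* $(b,a)$ joins a singlet $b$ to an end $a=b^\pm$ occupied by a triplet, and carries the sign $\epsilon_{ba}=\mp1$. Direct evaluation gives $V_0\Omega=V_-\Omega=0$ and

$$-V_+\Omega=\sum_{(b,a)}\frac{\epsilon_{ba}}2\big(|t_+\rangle_b|t_0\rangle_a-|t_0\rangle_b|t_+\rangle_a\big),\tag{5}$$

with all other dimers unchanged.

Suppose $\Psi(z)=O(z)\Omega=\Omega-zV_+\Omega+\dots$, where the terms of $O(z)$ are analytic and $O(z)$ is dilute with $\lambda=C|z|^\theta$. By (D1)–(D3),

$$\log\langle\Psi(\bar z)|e^{t(H_0+zV)}|\Psi(z)\rangle$$

is analytic and bounded by $CN$ for $t,z$ in a fixed small disk. Its $t$-derivative at zero is the energy $E(z)$, which is therefore analytic and $O(N)$. Since $[H_0,V_+]=V_+$, the Taylor expansion is

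$$E(z)=\langle\Omega|H_0|\Omega\rangle+z^2(1-2)\|V_+\Omega\|^2+O(|z|^3N).$$

Thus $E(x)\le E_*+Cx^3N$, while Lemma 1(4) gives $E_0\ge E_*-Cx^3N$. By Eq. (4), it remains only to realize such a family by RBMs.

***The $xy$ basis.*** Take

$$\psi(\sigma)=\prod_{b\text{ singlet}}\Big[s(\sigma_b)+\frac z2\sum_{a:(b,a)\text{ link}}\epsilon_{ba}\big(t_0(\sigma_a)-t_0(\sigma_b)\big)\Big].\tag{6}$$

Its first-order term is Eq. (5). Because $|s|=1$, the ratio $\psi/\Omega$ is a product of local factors $1+O(z)$, so it is dilute by (D2). Each bracket is linear in the spins. By (R1), one unit per singlet suffices, which gives $\alpha=(1-m)/2$.

***The $\sigma^z$ basis.*** Let $d_i$ indicate a down spin. Define defect variables $o_b=1-d_{b,1}-d_{b,2}$ on singlets and $o_a=d_{a,1}+d_{a,2}$ on triplets. Consider three quadratic penalties:

$$\sum_bd_{b,1}d_{b,2},\qquad\sum_{\substack{\{a,a'\}\text{ linked to}\\\text{a common dimer}}}o_ao_{a'},\qquad\sum_ao_a-2\sum_{(b,a)}o_bo_a.$$

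The first and third expressions include all dimers. Each penalty is nonnegative when the preceding ones vanish. All three vanish exactly when no dimer is $\downarrow\downarrow$ and the defects form disjoint links satisfying the second exclusion. A limit of Jastrow factors projects onto these configurations.

Multiply by $\prod_{(b,a)}(z\epsilon_{ba}/2\sqrt2)^{o_bo_a}$. Use visible biases to give each singlet site without a defect the vector $s-\frac z2\sum_a\epsilon_{ba}t_0$. The result is a limit of Jastrow states, so $\alpha=1$ suffices by (R2). Its first-order term is again Eq. (5).

This state is a sum over sets of local excitations of amplitude $O(z)$, with pairwise exclusion. Assign to each excitation the $5\times5$ square around its singlet, and group terms by the union of these squares. Excitations with disjoint squares do not exclude each other, so this gives the dilute form. ∎

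*Proof of (b).* Let a normalized RBM $\psi$ have energy at most $E_0+\vartheta x^2N$. Measure $U\psi$ in the dimer basis. By part (a), Lemma 1(4) and Markov's inequality, with probability at least $1/2$ at most $C(\vartheta+x)N$ of the $g_b$ are nonzero.

Below, $o(1)$ tends to zero with $\vartheta+x$. By Lemma 1(2), such outcomes agree locally with patterns outside a set of $o(1)N$ dimers. An outcome is specified by this set, its values there, and one pattern for each component of the complement. Hence there are at most $qe^{o(1)N}$ such outcomes. Each contains $n_s\ge(1-m-o(1))N/2$ singlets.

Cut the system between the first and second spins of all dimers. For an outcome $\eta$, the largest Schmidt coefficient of $U^\dagger|\eta\rangle$ is at most

$$\sum_X\lambda^{|X|}2^{-(n_s-|X|)/2}=2^{-n_s/2}(1+\sqrt2\lambda)^{N/2},$$

because the term $(U^\dagger)_X$ leaves all singlets outside $X$ intact. By (R4), the probability of $\eta$ is at most $2^{M-n_s}e^{o(1)N}$. Summing over outcomes gives

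$$\tfrac12\le q\,2^{[\alpha-(1-m)/2+o(1)]N}.$$

This fails for small $\vartheta,x$ and large $N$. ∎

### 4.2 Convergence to the ground state

**Theorem 4.** *Let $e^{-L}\le\varepsilon\le1$ and*

$$k=1+\frac{\log(N/\varepsilon)}{\log(1/x)}.$$

*For each $p$ there is a normalized RBM $\psi$ with $\|\psi-\Phi_p\|\le\varepsilon$ and*

- *(a) $\alpha\le e^{Ck}$ in the $xy$ basis;*
- *(b) $\alpha\le e^{Ck^2}$ in any prescribed product basis, including the $\sigma^z$ basis.*

For $\varepsilon=1/\mathrm{poly}(N)$, part (a) uses $N^{1+O(1/\log(1/x))}$ hidden units. The Schmidt bound above, applied to Eq. (3), shows that order $N$ units are necessary. The exponent therefore approaches its optimal value as $x\to0$.

By Eq. (3), it suffices to approximate the normalized version of $\Psi=O\Omega$, with $O$ dilute.

#### 4.2.1 The rotated basis

By Eq. (1), we may apply Eq. (2) with $\phi=\sigma$. Keeping only the terms with $|X|\le r$ changes $\log\Psi(\sigma)$ by at most $N\lambda^r$, uniformly in $\sigma$. There are at most $NC^r$ retained terms, and each costs at most $4^r$ units by (R3). The factor $\Omega(\sigma)$ costs $O(N)$ more. Choosing $r=\lceil Ck\rceil$ proves part (a). ∎

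The probability distribution of this network is proportional to $\exp(2\operatorname{Re}\sum_{|X|\le r}u_X)$. It satisfies Dobrushin's condition, so single-spin heat-bath sampling mixes in $O(N\log N)$ updates [18].

#### 4.2.2 Arbitrary bases

In the $\sigma^z$ basis, $\log\Psi$ is undefined and ratios of amplitudes are unbounded. We use the following averaged estimate instead.

**Lemma 5.** *Let $A,B,A'$ be disjoint sets of dimers with $\operatorname{dist}(A,A')\ge r$. Measure $B$ in any product basis. Let outcome $\beta$ have probability $P(\beta)$ and normalized conditional state $\rho^\beta$. Then*

$$\sum_\beta P(\beta)D(\beta)\le\zeta:=N\lambda^r,\qquad D(\beta)=\|\rho^\beta_{AA'}-\rho^\beta_A\otimes\rho^\beta_{A'}\|_1.$$

*Proof.* Put $Z=\|\Psi\|^2$. Expand the four factors of $O$ in $|\Psi\rangle\langle\Psi|^{\otimes2}$, and group terms by the union $X$ of their supports. Each term $\Xi_X$ equals $|\Omega\rangle\langle\Omega|^{\otimes2}$ outside $X$. On $X$ it is a tensor product of operators $\xi_Y$ over the components $Y$ of $X$. Each $\xi_Y$ is invariant under exchange of the two copies, and $\|\xi_Y\|_1\le\lambda^{|Y|}$.

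Let $\mathcal E_\beta$ select $\beta$ in both copies and trace out everything except $A\cup A'$. Let $\mathcal S$ be conjugation by the exchange of the two copies of $A'$. Then

$$\operatorname{tr}_2\big[(1-\mathcal S)\mathcal E_\beta(|\Psi\rangle\langle\Psi|^{\otimes2})\big]=Z^2P(\beta)^2\big(\rho^\beta_{AA'}-\rho^\beta_A\otimes\rho^\beta_{A'}\big).\tag{7}$$

Call a component *crossing* if it meets both $A$ and $A'$. If $X$ has no crossing component, every factor of $\mathcal E_\beta\Xi_X$ is invariant under $\mathcal S$. Such terms cancel in Eq. (7).

Apply inclusion-exclusion to the presence of a crossing component. The surviving terms become

$$\sum_F\pm\,\xi_F\otimes|\Psi_F\rangle\langle\Psi_F|^{\otimes2}.$$

Here $F$ runs over nonempty sets all of whose components cross. The vector $\Psi_F$ on $\Lambda\setminus F$ is obtained by retaining only the $O_X$ with $\operatorname{dist}(X,F)>1$. Equation (2), applied to $O^\dagger O$, gives $\|\Psi_F\|^2\le C^{|F|}Z$.

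Set $w_F(\beta)=\|\langle\beta_{B\setminus F}|\Psi_F\rangle\|^2$. Taking trace norms in Eq. (7) gives

$$Z^2P(\beta)^2D(\beta)\le2\sum_F\lambda^{|F|}w_F(\beta)^2.$$

Since $D^2\le2D$, a square root gives

$$ZP(\beta)D(\beta)\le2\sum_F\lambda^{|F|/2}w_F(\beta).$$

No small probability now appears in a denominator. We sum over $\beta$ using $\sum_\beta w_F(\beta)\le4^{|F|}\|\Psi_F\|^2$. Every crossing component has at least $r$ dimers, so the result is at most

$$2\big(\exp[N(C\sqrt\lambda)^r]-1\big).$$

Together with $D\le2$, this proves the claim after renaming $\lambda$. ∎

*Proof of Theorem 4(b).* Normalize $\Psi$ and write $\Psi(\sigma)=\sqrt{P(\sigma)}e^{\mathrm i\Theta(\sigma)}$. Take $r=\lceil Ck\rceil$, so that $\zeta\le1$. If $L<2r$, (R3) applied to the whole state is enough. We therefore assume $L\ge2r$.

***Modulus.*** We proceed as in Ref. [9]. Order the dimers, and let $B_j$ consist of the earlier dimers at distance less than $r$ from dimer $j$. Set

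$$\tilde P(\sigma)=\prod_jP(\sigma_j\mid\sigma_{B_j}).$$

Conditional states at events of probability zero are chosen arbitrarily, here and below. Apply Lemma 5 with $A=\{j\}$, $B=B_j$, and $A'$ the other earlier dimers. Each replacement of a conditional probability costs at most $\zeta$. The conditionals are normalized, so the errors add:

$$\|\sqrt P-\sqrt{\tilde P}\|_2^2\le\|P-\tilde P\|_1\le N\zeta.\tag{8}$$

***Phase.*** We transport the phase from the $xy$ basis. The resampling step is borrowed from gate-by-gate sampling [19].

Partition the torus into rectangles with sides between $r$ and $2r$, using an even number in each direction. Color them with four colors so that equal colors are more than $r$ apart. Change the basis to the $xy$ basis one rectangle at a time, color by color.

Start with $\sigma\sim P$. At the step for rectangle $A$, let $B$ contain the other dimers at distance less than $r$ from $A$, and let $A'$ be the remainder. Their current values $\beta,\beta'$ determine a pure conditional state

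$$\rho_A^{\beta\beta'}=|\phi\rangle\langle\phi|.$$

The *ideal process* replaces the old value $\omega$ on $A$ by a value $\omega'$ in the new basis, drawn with probability $|\langle\omega'|\phi\rangle|^2$. After each step, the configuration has the exact Born distribution in the current basis. The phase of the old amplitude minus that of the new amplitude is the argument of

$$z=\langle\omega|\rho_A^{\beta\beta'}|\omega'\rangle.$$

Thus $\Theta(\sigma)$ is the sum of these arguments and the final phase in the $xy$ basis.

The *local process* uses $\rho_A^\beta$ instead. It draws $\omega'$ from the diagonal of this matrix and records the argument of $z'=\langle\omega|\rho_A^\beta|\omega'\rangle$. For the final phase it uses Eq. (2) truncated to $|X|\le r$. Call the resulting sum $\tilde\Theta$.

Lemma 5, followed by measurement of $A'$, gives

$$\mathbb E\|\rho_A^{\beta\beta'}-\rho_A^\beta\|_1\le\zeta.$$

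The two processes can therefore be coupled to agree throughout, except with probability $N\zeta$.

In the ideal process, the conditional probability of $(\omega,\omega')$ is exactly $|z|^2$. This cancels the denominator in the elementary bound $|e^{\mathrm i\arg z}-e^{\mathrm i\arg z'}|\le2|z-z'|/|z|$, which holds for any choice of $\arg0$. Consequently,

$$\mathbb E|e^{\mathrm i\arg z}-e^{\mathrm i\arg z'}|^2\le4\,\mathbb E\|\rho_A^{\beta\beta'}-\rho_A^\beta\|_{\rm HS}^2\le8\zeta.$$

Adding the step errors, the coupling error and the truncation error yields

$$\mathbb E|e^{\mathrm i\Theta}-e^{\mathrm i\tilde\Theta}|^2\le2\,\mathbb E|e^{\mathrm i\Theta}-e^{\mathrm i\tilde\Theta}|\le CN\sqrt\zeta.\tag{9}$$

Implement the local process with independent random seeds for the rectangles. Some fixed choice of seeds satisfies Eq. (9), with the average now taken over $\sigma\sim P$ alone.

Each color extends the range of dependence on $\sigma$ by at most $3r$. With the seeds fixed, $\tilde\Theta$ is therefore a sum of functions on balls of radius $15r$.

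***The network.*** The normalized state $\sqrt{\tilde P}e^{\mathrm i\tilde\Theta}$ is a product of at most $N$ functions, each involving at most $Cr^2$ spins. By (R3), it needs $\alpha\le e^{Cr^2}$. By Eqs. (8) and (9), its distance from $\Psi$ is at most $C\sqrt N\zeta^{1/4}$. This is below $\varepsilon/2$ when the constant in $r=\lceil Ck\rceil$ is large enough. ∎

#### 4.2.3 The thermodynamic limit

**Corollary 6.** *Let $E_\alpha$ be the infimum of the energy over RBMs of density at most $\alpha$. For $\alpha\ge\alpha_0(\kappa)$,*

$$\limsup_{L\to\infty}\frac{E_\alpha-E_0}{N}\le\begin{cases}\alpha^{-c\log(1/x)}&\text{in the }xy\text{ basis},\\[2pt]x^{c\sqrt{\log\alpha}}&\text{in any product basis}.\end{cases}$$

*Proof.* For an integer $j\ge1$, choose a multiple $\ell$ of 6 with $x^{-j}\le\ell\le2x^{-j}$. Apply Theorem 4 on the torus of side $\ell$ with $\varepsilon=1/\ell$, so that $k\le Cj$. Tile the large torus with these networks, using the prescribed basis in each tile.

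Cutting and reconnecting boundary bonds changes the Hamiltonian by $O(N/\ell+L\ell)$ in norm. This bounds the change in both the trial energy and the exact energy. As $L\to\infty$, the error per spin is at most $Cx^j$, with $\alpha\le e^{Cj}$ or $\alpha\le e^{Cj^2}$, respectively. Take the largest admissible $j$. ∎

Equation (4) converts these rates into magnetization errors. For comparison, representing each tile by a full table through (R3) gives an energy error of only $O(1/\sqrt{\log\alpha})$.

## 5 Conclusion

At weak coupling, the numerical observation of Ref. [2] that small RBMs describe the main plateaus holds for arbitrarily large lattices, and with fewer hidden units. One unit per singlet is the sharp threshold for energy error $o(x^2)$ per spin, and Eq. (6) attains it. Larger networks converge to the exact plateau states, at nearly linear size in the $xy$ basis and at quasi-polynomial size in every product basis.

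These are statements about representation, and they do not guarantee that training finds the optimal weights. They also leave open the plaquette and Néel phases, the couplings of real materials, and whether polynomial size suffices in the $\sigma^z$ basis.

## A Effective Hamiltonian

The second-order interactions below are known [12]. We need them with operator bounds on the remainder.

Expanding the conjugation gives

$$UHU^\dagger=H_0+xV_0+x^2\big([V_+,V_-]+[V_+-V_-,V_0]\big)+\dots.$$

A term of order $j$ is a nested commutator of $j$ operators on triples. Its support is connected and has at most $3j$ dimers. There are at most $C^jj!$ such terms through any dimer, with coefficients at most $x^j/(j-1)!$. Their total norm per dimer is therefore at most $(Cx)^j$.

Let $n_b$ project onto $t_+$, and let $Q_b$ project onto the span of $t_0,t_-$. Write $n_\pm=n_{b^\pm}$ and $y_b=n_b(n_-+n_+)$.

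***First order.*** The operator $\mathbf T_a\cdot\mathbf T_b$ preserves the subspace $Q_a=Q_b=0$ and equals $n_an_b$ on it. Replacing it by $n_an_b$ leaves a remainder bounded by $C(Q_a+Q_b)$.

***Second order.*** Let $X$ be the union of the two triples involved in a term. Let $\Pi$ project onto configurations in $X$ with only $s,t_+$ and no two nearest-neighbor triplets. The range of $v_b$ contains a neighboring triplet pair, so $\Pi v_b=0$. The local terms of $V_0$ also annihilate $\Pi$. Hence the terms of $[V_+-V_-,V_0]$ have zero compression by $\Pi$.

For $a\ne b$, we also have $\Pi v_a^\dagger v_b\Pi=0$. To remove the pair created by $v_b$, the dimer $a$ must be an end of $b$. The operator $v_a^\dagger$ then requires a triplet at an end of $a$. Since $b$ is not an end of $a$, that neighboring pair was present initially, which $\Pi$ excludes.

Finally, $v_b^\dagger v_b=\frac14|s\rangle\langle s|_b(\mathbf T_{b^-}-\mathbf T_{b^+})^2$, so

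$$\Pi[v_b,v_b^\dagger]\Pi=-\tfrac12(n_-+n_+-n_-n_+)\Pi.$$

Put $\mu=h-1+x^2$ and $\Delta_b=|t_0\rangle\langle t_0|_b+(1+h)|t_-\rangle\langle t_-|_b$. The retained diagonal Hamiltonian is

$$-\tfrac38N+\sum_b\Big[\Delta_b-\mu n_b+\frac x2y_b+\frac{x^2}2n_-n_+\Big].\tag{10}$$

Its value on a pattern is $E_*$. Each dimer is an end of two others, so Eq. (10) equals $E_*+\sum_bg_b$ with the following choices. For $m=1/3$,

$$g_b=\Delta_b+\frac\mu3(1-n_--n_b-n_+)+\frac x2y_b+\frac{x^2}2n_-n_+.$$

For $m=1/2$, with $\nu=\mu-3x^2/2$,

$$g_b=\Delta_b+\frac\nu4(1-n_b)(2-n_--n_+)+\Big(\frac x2-\frac\nu4\Big)y_b+\frac{x^2}2\big[(1-n_-)(1-n_+)-n_b\big].$$

The windows give $\kappa x^2\le\mu\le(3/2-\kappa)x^2$ and $\kappa x^2\le\nu\le(2-\kappa)x$, respectively. Checking the eight occupations of a triple gives

$$g_b\ge Q_b+cxy_b+c_0x^2\,\mathbf 1[\text{triple not allowed}].\tag{11}$$

For $m=1/3$, an allowed triple has exactly one occupied site. For $m=1/2$, its occupations alternate. This proves property 1.

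***Remainder.*** If $\Pi A\Pi=0$ and $0<t\le1$, the Cauchy-Schwarz inequality gives

$$|\langle A\rangle|\le\|A\|\big(t+2t^{-1}\langle1-\Pi\rangle\big).$$

Moreover, $1-\Pi\le\sum_{b\in X}(Q_b+y_b)\le Cx^{-1}\sum_{b\in X}g_b$. For the second-order remainders, which have $|X|\le5$, take $t=\sqrt x$. Together with the first-order and higher-order bounds, this proves property 3. Taking $t=C'x$ with $C'$ large proves property 4.

***Patterns.*** Consider configurations on $\mathbb Z^2$ with all $g_b=0$. For $m=1/2$ they are the checkerboards.

For $m=1/3$, eliminating the odd sites from the triple constraints gives

$$\sum_{a\text{ diagonal neighbor of }b}n_a=n_b+1\qquad(b\text{ even}).$$

Also, two occupied even sites cannot differ by $2e_2$.

An occupied even site $b$ thus has two occupied diagonal neighbors, and they must be opposite. Otherwise they either differ by $2e_2$ or force one of $b\pm2e_2$ to be occupied. The occupied even sites therefore form full diagonals. These cannot cross, and the displayed equation selects every third one. The odd sites are then determined, giving exactly the six stripe patterns.

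Property 2 follows by compactness. A sequence of counterexamples with $R\to\infty$ would have a limit with all $g_b=0$ that is not a pattern. ∎

## B Expansion of an exponential

We adapt Yarotsky's argument [20]. Use units with $c_0x^2=1$, and let $H'=\sum_bg_b+\sum_XW_X$. Take $\tau\ge1$ with $\tau\sum_{X\ni a}\delta^{|X|/2}\le1$. We claim that

$$e^{-\tau H'}=\sum_YR_Y\exp\Big(-\tau\sum_{\operatorname{dist}(b,Y)>1}g_b\Big),\qquad\|R_Y\|\le(e^2\delta^{1/4})^{|Y|}.\tag{12}$$

Here $R_Y$ acts within distance 2 of $Y$, is diagonal outside $Y$, and factorizes over parts of $Y$ more than distance 2 apart.

For a family $\mathcal I$ of connected sets with union $Y$, define

$$R_{\mathcal I}(z)=\sum_{\mathcal J\subset\mathcal I}(-1)^{|\mathcal I\setminus\mathcal J|}\exp\Big[-\tau\Big(\sum_{\operatorname{dist}(b,Y)\le1}g_b+\sum_{X\in\mathcal J}z_XW_X\Big)\Big].$$

Let $R_Y$ be the sum of $R_{\mathcal I}(1)$ over these families. Inclusion-exclusion gives the identity in Eq. (12), and the locality and factorization follow from the definition.

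For $|z_X|\le\delta^{-|X|/2}$, Lemma 1(3) bounds the Hermitian part of each exponent above by $|Y|$. Thus $\|R_{\mathcal I}(z)\|\le2^{|\mathcal I|}e^{|Y|}$. This function vanishes when any $z_X=0$, so the Schwarz lemma gives

$$\|R_{\mathcal I}(1)\|\le e^{|Y|}\prod_{X\in\mathcal I}2\delta^{|X|/2}.$$

Extract a factor $\delta^{|Y|/4}$ and sum over $\mathcal I$, using $\prod_{X\subset Y}(1+2\delta^{|X|/4})\le e^{|Y|}$. This proves the bound.

Hermiticity of $W_X$ was not used. With $g_b=0$ and $\tau=1$, the operator $R_Y$ acts only on $Y$, which proves (D2). ∎

## C Contour expansion of the wave function

We prove Proposition 2, following Refs. [16,17] but keeping one time boundary open. Take $\tau=\log(1/\delta)$ in Eq. (12), and consider two quantities:

- **(i)** $\operatorname{Tr}e^{-T\tau H'}$, for $T=L,2L,3L$;
- **(ii)** $\langle\sigma|e^{-T\tau H'}|\Omega_p\rangle/\langle\sigma|\Omega_p\rangle$, for $T=N$ and $\sigma$ in the $xy$ basis.

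Each is a sum over histories. A history consists of dimer configurations $\eta_t$ and sets $Y_t$, with $\eta_t=\eta_{t-1}$ outside $Y_t$. In case (ii), extend histories by the pattern $p$ for $t\le0$. The top layer $t=T$ then carries on-site factors of modulus one, by Eq. (1).

***Contours.*** A point $(a,t)$ is *good with label $p'$* if the $5\times5$ square around $a$ misses $Y_t$ and $\eta_t$ agrees there with pattern $p'$. Other points are *bad*. Adjacent good points have the same label, because a $3\times3$ square determines the pattern.

A contour $\gamma$ is a connected component of the bad points, together with the history on it and the adjacent labels. Every nontrivial operator factor in Eq. (12) involves only one contour.

By Lemma 1(2), each bad point lies within bounded spatial distance of $Y_t$ or of a factor $e^{-\tau g_b}\le\delta$. A history therefore has weight at most $\lambda_0^{\#\text{bad}}$ in modulus, where $\lambda_0=Cx^\theta$.

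Call a contour *small* if its diameter is below $L/4$, and *large* otherwise. A small contour lifts to $\mathbb Z^3$ or to the half-space $t\le T$. Its interior consists of the finite components of its complement.

In each complementary component, the points adjacent to the contour form a connected set. This is the boundary-connectivity lemma for graphs whose cycles are generated by triangles [21]. Each component thus has one label.

Filling a component with the pattern of its label changes nothing within spatial distance 2 of the contour. Small contours can consequently be erased and inserted independently. Let $\rho(\gamma)$ be the weight of the history containing only $\gamma$, with top factors normalized by its exterior pattern. Then $|\rho(\gamma)|\le\lambda_0^{|\gamma|}$.

***Small contours.*** Let $Z_p(\mathcal V)$ sum histories with exterior label $p$ and only small contours, lying in $\mathcal V$ and not adjacent to its complement. Top factors are again normalized by the exterior pattern. Summing recursively over interiors makes this a polymer partition function with weights

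$$K(\gamma)=\rho(\gamma)\prod_{\mathcal W}\frac{Z_{p(\mathcal W)}(\mathcal W)}{Z_p(\mathcal W)},$$

where $\mathcal W$ runs over the interior components and $p(\mathcal W)$ is the label of $\mathcal W$.

Temporarily replace $K(\gamma)$ by zero if it is undefined or exceeds $\lambda_0^{|\gamma|/2}$ in modulus. The cluster expansion then gives

$$\log Z_p(\mathcal V)=f|\mathcal V|+O(|\partial\mathcal V|)+O(\lambda^L).\tag{13}$$

In case (ii), volumes count only points with $t\ge1$, and $\partial\mathcal V$ includes the layers $t=1,T$.

To define $f$, distribute the weight of each cluster in $\mathbb Z^3$ evenly over its points. The resulting density is bounded, independent of time and 6-periodic in space, and $f$ is its mean. By symmetry, $f$ does not depend on $p$. The errors in Eq. (13) come from clusters that touch the boundary or have size at least $L/2$.

Each top point in the interior of $\gamma$ has a point of $\gamma$ below it. Hence $\sum_{\mathcal W}|\partial\mathcal W|\le C|\gamma|$. Induction on the interior volume, using Eq. (13), gives $|K(\gamma)|\le(C\lambda_0)^{|\gamma|}$. No weight was therefore replaced by zero.

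***Large contours.*** Fix the nonempty union $\Gamma$ of the large contours and sum over the small ones. Each component of the complement of $\Gamma$ has one label once its small contours are erased.

In case (i), Eq. (13) bounds this contribution by $(C\lambda_0)^{|\Gamma|}e^{L^2T\operatorname{Re}f}$. Every component of $\Gamma$ has at least $L/4$ points. Summing over $\Gamma$ and adding the histories without large contours gives

$$\operatorname{Tr}e^{-T\tau H'}=e^{L^2T\operatorname{Re}f}\big(q+O(\lambda^L)\big).\tag{14}$$

We used positivity of the trace to replace $f$ by its real part.

In case (ii), let $\mathcal U$ be the union of $\Gamma$ and the components with labels other than $p$. Every top point of $\mathcal U$ lies in $\Gamma$ or above a point of $\Gamma$, and every bottom point of $\mathcal U$ lies in $\Gamma$. Thus $|\partial\mathcal U|\le C|\Gamma|$.

Let $Z_p(\sigma)$ be the small-contour partition function of the whole slab. Removing the clusters that meet or neighbor $\mathcal U$ changes its logarithm by $-f|\mathcal U|+O(|\Gamma|)$. By Eq. (13), the components inside $\mathcal U$ restore the volume term up to $O(|\Gamma|)$. The contribution of $\Gamma$ is therefore at most $(C\lambda_0)^{|\Gamma|}|Z_p(\sigma)|$. Uniformly in $\sigma$,

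$$\langle\sigma|e^{-T\tau H'}|\Omega_p\rangle=\langle\sigma|\Omega_p\rangle Z_p(\sigma)\big(1+O(\lambda^L)\big).\tag{15}$$

***Spectrum.*** For the eigenvalues $E_i'$ of $H'$, put $\xi_i=\exp(-L\tau E_i'-L^3\operatorname{Re}f)$. Equation (14) for $T=L,2L,3L$ gives

$$\sum_i\xi_i=q+O(\lambda^L),\qquad\sum_i\xi_i(1-\xi_i)^2=O(\lambda^L).$$

After renaming $\lambda$, exactly $q$ of the $\xi_i$ lie within $\lambda^L$ of one, and all others are at most $\lambda^L$. Since $\log(1/\lambda)\ge c\tau$, restoring the energy unit gives the stated splitting and gap.

***Wave function.*** By Eqs. (13) and (15), the vector $e^{-T\tau H'}\Omega_p$ has norm at least $e^{L^2T\operatorname{Re}f-CN}$. Its component above the gap has norm at most $\lambda^Te^{L^2T\operatorname{Re}f}$. For $T=N$, the ratio is at most $\lambda^L$.

Project this vector onto the lowest $q$ levels, apply $U^\dagger$, and normalize. The result is $\Phi_p$. All these operations conserve $\sum_bT_b^z$.

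Only contours touching the top layer depend on $\sigma$. Their dependence is confined to their spatial projection, which also contains the top points of their interior. Grouping clusters by projection gives

$$\log Z_p(\sigma)=\text{const}+\sum_{X\text{ connected}}u_X(\sigma_X),\qquad|u_X|\le\lambda^{|X|}.$$

Regard the $u_X$ as operators diagonal in the $xy$ basis. Then $O_p=U^\dagger\exp\sum_Xu_X$ is dilute by (D1) and (D2). Equation (15) proves Eq. (3), after a choice of the phase of $\Phi_p$.

Finally, distinct patterns differ on at least $L^2/9$ dimers. Only terms of $O_p^\dagger O_{p'}$ covering all these dimers contribute to the overlap, which is at most $\lambda^{L^2/9}(1+\lambda)^{L^2}$. Equation (2) gives $\|O_p\Omega_p\|\ge2^{-L^2}$. The $\Phi_p$ thus have mutual overlaps at most $\lambda^L$ and form a basis of the lowest $q$ levels. ∎

## References

1. G. Carleo and M. Troyer, Science **355**, 602 (2017).
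2. M. Mezera, J. Menšíková, P. Baláž and M. Žonda, SciPost Phys. Core **6**, 088 (2023).
3. B. S. Shastry and B. Sutherland, Physica B+C **108**, 1069 (1981).
4. L. L. Viteritti, R. Rende, A. Parola, S. Goldt and F. Becca, Phys. Rev. B **111**, 134411 (2025).
5. P. Corboz and F. Mila, Phys. Rev. Lett. **112**, 147203 (2014).
6. I. Glasser, N. Pancotti, M. August, I. D. Rodriguez and J. I. Cirac, Phys. Rev. X **8**, 011006 (2018).
7. A. Borin and D. A. Abanin, arXiv:1901.08615.
8. X. Gao and L.-M. Duan, Nat. Commun. **8**, 662 (2017).
9. T.-H. Yang, M. Soleimanifar, T. Bergamaschi and J. Preskill, arXiv:2410.23152.
10. N. Paul, K. Chen, J. K. Jiang, H. Zhao and D. Luo, arXiv:2610.00505.
11. *Theory of scaling laws for lazy training dynamics of neural quantum states*, arXiv:2612.35604.
12. T. Momoi and K. Totsuka, Phys. Rev. B **62**, 15067 (2000).
13. M. Y. Pei and S. R. Clark, arXiv:2103.09146.
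14. J.-L. Chen, Z. Fan, C. Yan, Y. Wu and T. Xiang, arXiv:2606.23657.
15. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
16. C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).
17. N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).
18. R. Bubley and M. Dyer, Proc. 38th IEEE FOCS, 223 (1997).
19. S. Bravyi, D. Gosset and Y. Liu, Phys. Rev. Lett. **128**, 220503 (2022).
20. D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).
21. Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
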